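\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{mathptmx,microtype}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\eps}{\varepsilon}
\renewcommand{\P}{{\bf P}}
\newcommand{\E}{{\bf E}}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\pae}{p_{\rm AE}}
\newcommand{\ps}{p_{\rm seed}}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Seeds determine the threshold for jigsaw percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for every puzzle graph, the critical probability for
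jigsaw percolation is within a universal constant factor of the point
at which some vertex can solve the puzzle by absorbing the others one
at a time. In particular, the basic and adjacent-edge versions of the
model always have thresholds of the same order, which answers a
question of Brummitt, Chatterjee, Dey and Sivakoff. We also find the
order of the threshold for all vertex-transitive puzzles.
\end{abstract}

\maketitle

\section{Introduction}\label{S_intro}

Large problems are often solved by groups of people who combine partial
solutions. {\it Jigsaw percolation}, introduced by Brummitt, Chatterjee,
Dey and Sivakoff~\cite{BCDS15}, is a model of this. A {\it puzzle} is a
connected graph $G=(V,E)$ on $n\ge2$ vertices, whose edges record which
ideas fit together. The {\it people graph} $\cP$ is an
Erd\H{o}s--R\'enyi graph on $V$ with edge probability $p$. Two disjoint
sets of vertices are {\it linked} if they are joined by an edge of $G$
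and by an edge of $\cP$. Initially each vertex is a cluster, and linked
clusters are merged for as long as possible. The puzzle is {\it solved}
if only one cluster remains. The critical threshold is
\[
p_c(G)=\inf\{p:\P(G\text{ is solved})\ge1/2\}.
\]

There are two natural ways to restrict this {\it basic} rule. In the
{\it adjacent-edge} (AE) version \cite{BCDS15}, two clusters merge only
if the two edges between them can be chosen with a common endpoint. We
write $\pae(G)$ for its threshold. In the {\it local} version of Gravner
and Sivakoff~\cite{GS17} only one cluster grows. Let $\cl{v}$ be the set
obtained from $\{v\}$ by repeatedly adding a single vertex that is
linked to the current set. We call $v$ a {\it seed} if $\cl{v}=V$, and
write $\ps(G)$ for the threshold for the existence of a seed.

These rules can differ greatly in a single step. If two clusters of size
$k$ are joined by one puzzle edge, then $k^2$ possible people edges
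would merge them under the basic rule, but only $2k-1$ under the AE
rule. Open Problem~3 in \cite{BCDS15} asks whether there is a class of
puzzles on which the two versions differ significantly, and the problem
is raised again in \cite{GS17}. Our main result answers this question
for the critical threshold. The rule can affect its leading constant,
but never its order.

\begin{thm}\label{T_main}
There is a universal constant $C$ such that, for every puzzle $G$,
\[
p_c(G)\le\pae(G)\le\ps(G)\le Cp_c(G).
\]
On the other hand, there are arbitrarily large trees $G$ with
$\pae(G)\ge1.03\,p_c(G)$.
\end{thm}

Open Problem~2 in \cite{BCDS15} asks about puzzles of unbounded degree.
Our methods give the order of $p_c$ for vertex-transitive puzzles of any
degree. Let $a_k$ be the number of connected sets of $k$ vertices in
$G$, and put
\[
\mu(G)=\max_{k\ge\log n}a_k^{1/k}.
\]
We write $\asymp$ for equality up to universal constant factors.

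\begin{thm}\label{T_trans}
For every vertex-transitive puzzle $G$,
\[
p_c(G)\asymp\frac{\log n}{n}+\frac{1}{\mu(G)\log n}.
\]
\end{thm}

\subsection{Outline}\label{S_out}

The strategy comes from the work of Kolesnik~\cite{K22} on
$K_4$-percolation. There, a percolating graph is split into a
{\it core}, inside which subgraphs may merge in complicated ways, and a
remainder, which is added one vertex at a time. By counting cores, it is
shown that they are no more effective than seeds.

In \cite{K22} the relevant cores have size $O(\log n)$. For a general
puzzle there is no single relevant size, since one vertex of high degree
can be worth more than a long path. We therefore measure a set by its
neighborhood. Let $N[S]$ consist of $S$ and its neighbors in $G$, and
put $\vol(S)=|N[S]|$. Unless $\cP$ is mentioned, the words
``connected,'' ``adjacent'' and ``path'' refer to $G$. Throughout, $M$
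is an integer with $1\le M<n$, to be thought of as being of order $1/p$,
and $\eta=10^{-4}$.

\begin{defn}
A connected set $S$ is {\it thin} if $\vol(S)\le M$, and otherwise
{\it thick}. A {\it hub} is a thick set with one vertex. A {\it patch}
is a connected set with $|S|\ge2$ and $\vol(S)\le2M$. A {\it core} is a
hub or a thick patch. The {\it weight} of $S$ is
\[
w(S)=(\eta|S|/M)^{|S|-1},
\]
and the weight $w(\cS)$ of a family is the sum of the weights of its
members.
\end{defn}

The growth of a core will be compared with ordinary site percolation.

\begin{defn}
Let $(\tau_v)_{v\in V}$ be independent exponential variables of rate
$6$. For a core $S$, let $\cC_t(S)$ be the component of $S$ in the
subgraph of $G$ induced by $S\cup\{v:\tau_v\le t\}$. We say that $S$
{\it escapes} if $|\cC_t(S)|\ge tM/4$ for all integers $1\le t<n/M$. Put
\[
\Phi(M)=\E\min\{1,w(\text{escaping cores})\}.
\]
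Let $M_*$ be the largest $M<n$ with $\Phi(M)\ge1/4$, or $M_*=1$ if there
is none.
\end{defn}

The number $M_*$ is defined without reference to any merging rule. The
following result gives the bound $\ps\le Cp_c$ in Theorem~\ref{T_main}.

\begin{thm}\label{T_M}
For every puzzle $G$,
\[
p_c(G)\asymp\ps(G)\asymp\frac{\log n}{n}+\frac1{M_*}.
\]
\end{thm}

The proof rests on the fact that, in any graph, the patches through a
given vertex have small total weight (Section~\ref{S_comb}). This has
two consequences. The merging of thin clusters can be dominated by
independent noise, and the weight of a family of cores controls the
chance that one of them is covered by local growth. In
Section~\ref{S_lower} we show that the merging of thick clusters spares
a core only $O(t)$ vertices on any one route up to size $tM$, and that
these can be paid for by sprinkling. In Section~\ref{S_upper} we turn an
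escaping core into a seed. Theorem~\ref{T_trans} is deduced in
Section~\ref{S_trans}, and the trees in Theorem~\ref{T_main} are
constructed in Appendix~\ref{A_trees}.

\subsection{Discussion}

The thresholds were previously known to have the same order for certain
families of puzzles. In \cite{BCDS15} it is shown that
$\pae\le(\pi^2/6+o(1))/\log n$ for all puzzles, and in \cite{GS17} that
$p_c\ge1/(30D\log n)$ for large $n$, where $D$ is the maximum degree.
Together these cover puzzles of bounded degree. Matching upper bounds
are proved in \cite{GS17} for tori, hypercubes and Hamming graphs, where
it is also suggested that growth from a single center is the dominant
mechanism. When the puzzle is itself an Erd\H{o}s--R\'enyi graph, the
order of the threshold was found by Bollob\'as, Riordan, Slivken and
Smith~\cite{BRSS17}, and its constant by Cooley, Kapetanopoulos and
Makai~\cite{CKM19}. We are not aware of an earlier comparison that
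applies to all puzzles.

A vertex-transitive puzzle for which $p_c$ is not of order $1/(D\log n)$
is given in \cite{GS17}. The standard bound $a_k\le n(eD)^k$ (see
\cite[Section~3]{GS17}) gives $\mu\le e^2D$. Hence
Theorem~\ref{T_trans} shows that this scaling holds for
vertex-transitive puzzles exactly when $\mu$ is of order $D$ and
$D=O(n/\log^2n)$.

We have not tried to optimize $C$. Our results also leave a finer
question undecided: are there puzzles that are solved with high
probability at some $p$, but with vanishing probability under the AE
rule at $(1+\eps)p$? We expect not.

\section{The jigsaw process}\label{S_process}

Call a partition of $V$ {\it stable} if no two of its parts are linked.
If clusters in different parts are linked, then so are the parts. By
induction, each cluster therefore stays inside one part of any stable
partition. Since the final partition is stable, we have the following
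(cf.\ \cite[Section~2]{GS17}).

\begin{lemma}\label{L_stable}
The final partition does not depend on the order of the merges. The
puzzle is solved if and only if $\{V\}$ is the only stable partition.
\end{lemma}

The same holds for the AE rule, with the corresponding notion of an
AE-stable partition. Stable partitions are AE-stable, and $\cl{v}$ lies
in one part of any AE-stable partition. Hence $p_c\le\pae\le\ps$.

A set $S$ is {\it solved} if the process restricted to $S$ ends with one
cluster. In this case $G[S]$ and $\cP[S]$ are connected. By Cayley's
formula, if $|S|=k$ then
\begin{equation}\label{E_cayley}
\P(\cP[S]\text{ is connected})\le k^{k-2}p^{k-1}.
\end{equation}
As a merge at most doubles the size of the largest cluster, we also have
the following analogue \cite{GS17} of a lemma of Aizenman and
Lebowitz~\cite{AL88}.

\begin{lemma}\label{L_AL}
A solved set of size at least $h\ge1$ has a solved subset whose size is
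in $[h,2h]$.
\end{lemma}

\subsection{A relaxed process}

We replace the jigsaw process with a more generous one, in which all
growth is by single vertices. For a family $\cF$ of patches, $V(\cF)$
denotes their union.

\begin{defn}
Let $\cF$ be a family of patches and $H$ a graph on $V$. The hubs and
the thick members of $\cF$ are the {\it initial cores}, and their
vertices are initially active. At any time, the active vertices are
divided into {\it groups}, which are the classes of the equivalence
relation on them generated by being at distance at most $2$ in $G$. An
inactive vertex adjacent to a group $K$ is {\it activated from $K$} if
it lies in $V(\cF)$ or has an $H$-neighbor in $K$. We say that $(\cF,H)$
{\it fills} $G$ if all vertices are eventually active.
\end{defn}

Note that an inactive vertex is adjacent to at most one group. Groups
only grow and merge, so filling does not depend on the order of
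activation, and is increasing in both $\cF$ and $H$.

\begin{lemma}\label{L_fill}
If $G$ is solved, then there is a family $\cF$ of disjoint patches, each
connected in $\cP$, such that $(\cF,H)$ fills $G$. Here $H$ is obtained
from $\cP$ by deleting the edges inside members of $\cF$.
\end{lemma}

\begin{proof}
Merge linked pairs of thin clusters for as long as possible. Each
resulting cluster is a single vertex or a patch, and no two thin
clusters are linked. Let $\cF$ consist of the clusters that are patches,
and run the relaxed process to its end. Each cluster is then either
contained in a group, or else is thin and entirely inactive.

Consider the partition of $V$ into groups and inactive clusters. Two
groups are not adjacent, and two inactive clusters are not linked. An
inactive cluster adjacent to a group $K$ is a single vertex outside
$V(\cF)$ with no $H$-neighbor, and so no $\cP$-neighbor, in $K$. The
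partition is thus stable, and equals $\{V\}$ by Lemma~\ref{L_stable}.
Since $M<n$, the set $V$ is not thin, and so it is a group.
\end{proof}

\subsection{Consequences}

In Lemma~\ref{L_fill} each people edge is used for only one purpose.
This allows us to use an independent people graph for each purpose, by
the splitting argument of McDiarmid~\cite{M80} and van den Berg and
Kesten~\cite{BK85}. Its short proof is recalled in
Appendix~\ref{A_split}.

\begin{lemma}\label{L_split}
Let $X$ be a random subset of a finite set $\Omega$, with elements
included independently, and let $(X_j)_{j\in J}$ be finitely many
independent copies of $X$. Let $\cU$ be a collection of tuples
$(H_j)_{j\in J}$ of pairwise disjoint subsets of $\Omega$. Then
\[
\P(\exists (H_j)\in\cU:\text{all }H_j\subset X)
\le\P(\exists (H_j)\in\cU:\text{all }H_j\subset X_j).
\]
\end{lemma}

\begin{lemma}\label{L_indep}
Let $p=\eta/M$. Let $\cF$ contain each patch $S$ with probability
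$w(S)$, independently of the other patches and of $\cP$. Then
\[
\P(G\text{ is solved})\le\P((\cF,\cP)\text{ fills }G).
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{L_split} to the edge set of $\cP$, where $J$ consists
of the patches and one further index $0$. Let $\cU$ consist of the
edge-disjoint tuples for which
$(\{S:H_S[S]\text{ is connected}\},H_0)$ fills $G$. By
Lemma~\ref{L_fill}, if $G$ is solved then $\cP$ contains such a tuple.
In the independent copies, each patch $S$ is connected with probability
at most $w(S)$, by \eqref{E_cayley}. The result follows, since filling
is increasing.
\end{proof}

\section{Combinatorial bounds}\label{S_comb}

\subsection{Counting patches}

The following count does not involve the degrees of $G$. It is a variant
of a bound of Fomin and Villanger~\cite{FV12}.

\begin{lemma}\label{L_count}
Let $I\subset V$ be non-empty. There are at most $\binom{2M}{j}$ patches
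$S\supset I$ with $|S\setminus I|=j$.
\end{lemma}

\begin{proof}
Order $V$, and explore $S$ from a fixed vertex of $I$. In each step, ask
whether the first undecided neighbor of the set found so far belongs to
$S$. This finds $S$ after at most $\vol(S)\le2M$ questions. For vertices
of $I$ the answer is always yes. Hence the exploration is determined by
the positions of the other $j$ positive answers.
\end{proof}

We will use several times that $(j+1)^j\le e^jj!$. By
Lemma~\ref{L_count}, for any $x\in V$,
\begin{equation}\label{E_sparse}
\sum_{\text{patches }S\ni x}2^{|S|}w(S)
\le\sum_{j\ge1}\frac{(2M)^j}{j!}\,2^{j+1}
\Big(\frac{\eta(j+1)}{M}\Big)^j
\le2\sum_{j\ge1}(4e\eta)^j\le1.
\end{equation}

The next proof adds independent noise in order to control conditional
probabilities, an idea of Liggett, Schonmann and Stacey~\cite{LSS97}.

\begin{lemma}\label{L_dom}
Let $\cF$ be as in Lemma~\ref{L_indep}. Then $V(\cF)$ is stochastically
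dominated by a set that contains each vertex independently with
probability $7/8$.
\end{lemma}

\begin{proof}
Let $\Xi$ be an independent, uniformly random subset of $V$, and put
$U=V(\cF)\cup\Xi$. Fix a vertex $x$ and a set $A\not\ni x$. On the event
$U=A\cup\{x\}$, let $\cF_x=\{S\in\cF:x\in S\}$ and
$Z=\{x\}\cup V(\cF_x)$. The map
\[
(\cF,\Xi)\mapsto(\cF\setminus\cF_x,\ (\Xi\cup Z)\setminus\{x\})
\]
produces a configuration with $U=A$. For a given value of $\cF_x$, an
image has at most $2^{|Z|}\le2\prod_{S\in\cF_x}2^{|S|-1}$ preimages. The
probability of each of them, divided by that of the image, is
$\prod_{S\in\cF_x}w(S)/(1-w(S))\le\prod_{S\in\cF_x}2w(S)$. Summing over
$\cF_x$ and using \eqref{E_sparse}, we obtain
\[
\frac{\P(U=A\cup\{x\})}{\P(U=A)}
\le2\prod_{S\ni x}(1+2^{|S|}w(S))\le2e<7.
\]
Thus $\P(x\in U\mid U\setminus\{x\})\le7/8$. The lemma follows by
revealing $U$ one vertex at a time.
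\end{proof}

\subsection{Covering cores by local growth}

At $p=\eta/M$, the probability that some member of a family $\cS$ of
cores is solved is at most $\min\{1,w(\cS)\}$. We now show that, at a
constant multiple of this $p$, local growth does about as well. The set
$\Xi$ is included for use in Section~\ref{S_upper}.

\begin{lemma}\label{L_cores}
Let $M\ge11$ and $p=11/M$. Let $\cS$ be a family of cores, and $\Xi$ a
uniformly random subset of $V$, independent of $\cP$. With probability
at least $\min\{1,w(\cS)\}/8$, there are $S\in\cS$ and $v\in V$ such
that $S\subset\Xi\cap\cl{v}$ and $|\cl{v}|\ge M/2$.
\end{lemma}

\begin{proof}
We may assume that $\cP$ contains independent people graphs $\cP_1$ and
$\cP_2$, with edge probabilities $1/(2M)$ and $10/M$. Order each
$S\in\cS$ so that its initial segments are connected. Let $E_S$ be the
event that $S\subset\Xi$ and each vertex of $S$ but the first has an
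earlier $\cP_1$-neighbor in $S$. On $E_S$ we have $S\subset\cl{v}$,
where $v$ is the first vertex of $S$. We claim that
\begin{equation}\label{E_second}
\P\Big(\bigcup_{S\in\cS}E_S\Big)\ge\min\{1,w(\cS)\}/4.
\end{equation}

If $S$ is a hub then $\P(E_S)=1/2$, so we may assume that $\cS$ consists
of patches. If $|S|=s$, then $2\le s\le2M$, and so
\[
\P(E_S)\ge2^{-s}\prod_{j=1}^{s-1}\frac{j}{4M}
\ge\Big(\frac{s}{16eM}\Big)^{s-1}.
\]
Let $E'_S$ be the intersection of $E_S$ with an event of probability
$w(S)/\P(E_S)\le(16e\eta)^{s-1}$, independent of everything else. The
number $Z$ of events $E'_S$ that occur has mean $w(\cS)$.

For disjoint sets these events are independent. Suppose that $S'\ne S$
meets $S$, with $|S'|=k\ge|S|$ and $|S'\setminus S|=j$. On $E_{S'}$ the
graph $\cP_1[S']$ is connected, so each vertex of $S'\setminus S$ has a
neighbor in this graph that is closer to $S\cap S'$. This gives $j$
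distinct edges, none of them inside $S$. Hence
\[
\P(E'_{S'}\mid E'_S)\le(16e\eta)^{k-1}(k/(2M))^j.
\]
Given $S$ and $k$, there are at most $2^k$ choices for $S\cap S'$, and
then at most $\binom{2M}{j}$ for $S'$, by Lemma~\ref{L_count}. Since
$\binom{2M}{j}(k/(2M))^j\le e^k$, the sum of these conditional
probabilities over all such $S'$ is at most
\[
\sum_{k\ge2}(16e\eta)^{k-1}(2e)^k\le1.
\]
It follows that $\E Z^2\le(\E Z)^2+3\E Z$. Therefore
$\P(Z>0)\ge\E Z/(\E Z+3)$, which gives \eqref{E_second}.

Given $\cP_1$ and $\Xi$, select some $S$ for which $E_S$ occurs, and let
$v$ be its first vertex. Since $S$ is thick, there is a set
$A\subset N[S]$ of size $M$ that contains $v$. The component of $v$ in
$\cP_2[A]$ is contained in $\cl{v}$. It has size less than $M/2$ with
probability at most
\[
\sum_{1\le k<M/2}\binom{M}{k-1}k^{k-2}\Big(\frac{10}{M}\Big)^{k-1}e^{-5k}
\le\sum_{k\ge1}(10e)^{k-1}e^{-5k}<\frac12.
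\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{T_M}}\label{S_proof}

The lower bound on $p_c$ and the upper bound on $\ps$ are given by the
following two results, proved in Sections~\ref{S_lower}
and~\ref{S_upper}. Edge probabilities larger than $1$ are to be read
as~$1$.

\begin{prop}\label{P_lower}
If $p=\eta/M$, then $\P(G\text{ is solved})\le2\Phi(M)$.
\end{prop}

\begin{prop}\label{P_upper}
If $p=600/M$, then with probability at least $\Phi(M)/8$ there is a
vertex $v$ with $|\cl{v}|\ge n/8$.
\end{prop}

We first check that these imply the theorem.

\begin{proof}[Proof of Theorem~\ref{T_M}]
If $G$ is solved then $\cP$ is connected, so $p_c\ge c(\log n)/n$ for a
universal $c>0$. This is the required lower bound if $M_*=n-1$.
Otherwise $\Phi(M_*+1)<1/4$, and Proposition~\ref{P_lower} shows that
also $p_c\ge\eta/(M_*+1)$.

Since $p_c\le\ps$, it remains to bound $\ps$ from above. We may assume
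that $M_*>1$. By Proposition~\ref{P_upper}, at $p=600/M_*$ some $\cl{v}$
has size at least $n/8$ with probability at least $1/32$. Add an
independent people graph with edge probability $16(\log n)/n$. With
probability at least $1-1/n\ge1/2$, every vertex outside this set gains
a people edge to it. Then $v$ is a seed, as $G$ is connected. The union
of $64$ independent copies of this construction has a seed with
probability at least $1-1/e$. Hence
\[
\ps\le64\Big(\frac{600}{M_*}+\frac{16\log n}{n}\Big).
\qedhere
\]
\end{proof}

\subsection{From solved puzzles to escaping cores}\label{S_lower}

It is convenient to allow a few exceptional vertices on each path.

\begin{defn}
Let $\sigma=(\sigma_v)_{v\in V}$ be positive numbers. A core $S$
{\it nearly escapes} for $\sigma$ if, for all integers $1\le t<n/M$, at
least $tM/2$ vertices can each be reached from $S$ by a path that
contains at most $4t$ vertices $v\notin S$ with $\sigma_v>t$. Put
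\[
\Psi(M)=\E\min\{1,w(\text{cores that nearly escape for }\sigma)\},
\]
where the $\sigma_v$ are independent exponential variables of rate $3$.
\end{defn}

\begin{lemma}\label{L_Psi}
We have that $\Psi(M)\le2\Phi(M)$.
\end{lemma}

\begin{proof}
Write $\tau_v=\min\{\sigma_v,\sigma'_v\}$, where $\sigma'$ is an
independent copy of $\sigma$. Condition on $\sigma$, and suppose that
$S$ nearly escapes. For a given $t$, each of the vertices in the
definition lies outside $\cC_t(S)$ with probability at most $4te^{-3t}$.
By Markov's inequality, $S$ fails to escape with probability at most
$\sum_{t\ge1}8te^{-3t}<1/2$.

Let $x$ be the weight of the nearly escaping cores, and $y\le x$ the
weight of those among them that escape. Then $\E(y\mid\sigma)\ge x/2$.
If $x>0$ then $\min\{1,y\}\ge(y/x)\min\{1,x\}$, and the lemma follows.
\end{proof}

The next result is deterministic. It shows that, however many groups
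merge in the relaxed process, a single core nearly accounts for the
growth.

\begin{lemma}\label{L_onecore}
Let $(T_v)_{v\in V}$ be positive integers. Suppose that $(\cF,H)$ fills
$G$, in an order such that $T_u\le|K|$ whenever a vertex
$u\notin V(\cF)$ is activated from a group $K$. Put $\sigma^*_v=1$ for
$v\in V(\cF)$, and $\sigma^*_v=\lceil T_v/M\rceil$ otherwise. Then some
initial core nearly escapes for $\sigma^*$.
\end{lemma}

\begin{proof}
For an integer $s\ge1$, call $v$ {\it $s$-open} if $v\in V(\cF)$ or
$T_v\le s$. For an initial core $S$, let $R_s(S)$ be the component of
$S$ in the graph induced by $S$ and the $s$-open vertices. This set is
thick, and at most one of its vertices is not $s$-open. Let $\Gamma_s$
be the graph on the initial cores in which $S$ and $S'$ are joined if
$N[R_s(S)]$ meets $N[R_s(S')]$. Let $U_s(S)$ be the union of the sets
$R_s(S')$, over all $S'$ in the component of $S$ in $\Gamma_s$.

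Suppose that $K$ is a group at some time, and that all of its vertices
other than hubs are $s$-open. Tracing activations backwards, we see that
each vertex of $K$ lies in $R_s(S')$ for some initial core
$S'\subset K$. If two vertices are within distance $2$, then any such
cores for them are equal or joined in $\Gamma_s$. Therefore
\begin{equation}\label{E_KU}
K\subset U_s(S)\quad\text{for every initial core }S\subset K.
\end{equation}

We claim that, at all times, each group $K$ has the following
properties:
\begin{enumerate}[nolistsep,label=(\roman*)]
\item all vertices of $K$ other than hubs are $|K|$-open;
\item some initial core $S\subset K$ has $|U_s(S)|>s$ for all $s<|K|$.
\end{enumerate}
Initially, all active vertices other than hubs lie in $V(\cF)$, so the
claim follows from \eqref{E_KU}. Suppose that activating $u$ creates the
group $K=\{u\}\cup K_1\cup\cdots\cup K_r$, where $K_1$ is a largest of
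the previous groups $K_i$. Since $u$ is activated from one of the $K_i$,
all vertices of $K$ other than hubs are $|K_1|$-open. This gives (i).
Let $S$ be the core given by (ii) for $K_1$. Then $|U_s(S)|>s$ for
$s<|K_1|$ by induction, and for $|K_1|\le s<|K|$ by \eqref{E_KU}. This
proves the claim.

Let $S$ be the core given by (ii) for the final group $V$. Fix an
integer $1\le t<n/M$, and put $s=tM$, so that $v$ is $s$-open exactly
when $\sigma^*_v\le t$. Let $Y$ be the union of the sets $N[R_s(S')]$,
over all $S'$ within distance $2t-2$ of $S$ in $\Gamma_s$. If no core is
at distance exactly $2t-2$, then $Y\supset U_s(S)$. Otherwise, the cores
at distances $0,2,\ldots,2t-2$ along a shortest path contribute $t$
disjoint sets to $Y$, each of size greater than $M$. In either case
$|Y|>tM$.

Finally, let $y\in Y$. Take a path $S=S_0,\ldots,S_j$ in $\Gamma_s$ with
$j\le2t-2$ and $y\in N[R_s(S_j)]$, and select
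$z_i\in N[R_s(S_{i-1})]\cap N[R_s(S_i)]$. The set
\[
R_s(S_0)\cup\cdots\cup R_s(S_j)\cup\{z_1,\ldots,z_j,y\}
\]
is connected, and at most $2j+2\le4t$ of its vertices are not $s$-open.
Hence $S$ nearly escapes.
\end{proof}

To produce the numbers $T_v$, we use the construction of
Sellke~\cite{S83} from the theory of epidemics.

\begin{proof}[Proof of Proposition~\ref{P_lower}]
By Lemmas~\ref{L_indep} and~\ref{L_Psi}, it suffices to show that
$(\cF,\cP)$ fills $G$ with probability at most $\Psi(M)$, where $\cF$ is
as in Lemma~\ref{L_indep}.

Given $\cF$, run the relaxed process as follows. In each step, select by
some fixed rule an inactive vertex $u$, adjacent to a group $K$, for
which one of the following is possible. If $u\in V(\cF)$, activate it.
Otherwise, test a previously untested pair $uv$ with $v\in K$, and
activate $u$ if this pair is in $\cP$. No pair is tested twice. The law
of the process is thus unchanged if we give each vertex $u$ its own
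sequence of independent Bernoulli$(p)$ variables, and use the $j$th of
these for the $j$th test of $u$. Let $T_u$ be the position of the first
success in this sequence. The $T_u$ are independent of each other and of
$\cF$, and $\P(T_u>s)=(1-p)^s$.

An inactive vertex $u$ is adjacent to at most one group $K$, and so all
of its tests so far have been with vertices that are now in $K$. Hence
$T_u\le|K|$ if $u\notin V(\cF)$ is activated from $K$. By
Lemma~\ref{L_onecore}, if all vertices are activated, then some hub or
thick $S\in\cF$ nearly escapes for $\sigma^*=\sigma^*(\cF,T)$.

The event that $S$ nearly escapes is increasing in $\cF$. It does not
depend on the values of $\sigma^*$ on $S$, and so is determined by
$\cF\setminus\{S\}$ and $T$. We may therefore condition on $T$ and apply
Lemma~\ref{L_split} to $\cF$ with two indices, one for the core $S$
(unused if $S$ is a hub) and one for the other patches. We find that
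\[
\P((\cF,\cP)\text{ fills }G)
\le\P(\text{some hub or thick }S\in\cF'
\text{ nearly escapes for }\sigma^*),
\]
where $\cF'$ is a copy of $\cF$ that is independent of $\sigma^*$. By a
union bound given $\sigma^*$, and since hubs have weight $1$, this is at
most
\begin{equation}\label{E_star}
\E\min\{1,w(\text{cores that nearly escape for }\sigma^*)\}.
\end{equation}

This quantity can only increase if the $\sigma^*_v$ are decreased. By
Lemma~\ref{L_dom}, we may replace $V(\cF)$ in the definition of
$\sigma^*$ with a set that contains each vertex independently with
probability $7/8$. The $\sigma^*_v$ are then independent, and
\[
\P(\sigma^*_v>t)=(1-p)^{tM}/8\ge(1-\eta)^t/8\ge e^{-3t}
\]
for all integers $t\ge1$. They can thus be coupled with independent
exponential variables $\sigma_v\le\sigma^*_v$ of rate $3$, and so
\eqref{E_star} is at most $\Psi(M)$.
\end{proof}

\subsection{From escaping cores to seeds}\label{S_upper}

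It may be that each individual core is very unlikely to escape, so we
must follow all of them at once. We do this by extracting, from a single
people graph, an independent site percolation for each dyadic scale.

\begin{proof}[Proof of Proposition~\ref{P_upper}]
We may assume that $M>600$. Put $m=\lfloor M/16\rfloor$ and
$r=1-e^{-8/m}\le256/M$. Let $\cP_0$ be a people graph with edge
probability $11/M$. Independently, let each ordered pair
$(u,v)\in V^2$, including those with $u=v$, be an {\it arc} with
probability $r$. We may assume that $\cP$ contains $\cP_0$ and the edges
underlying the arcs with $u\ne v$. Call a set {\it covered} if it is
contained in $\cl{v}$ for some $v$. Let $I$ be the largest integer with
$2^I<n/M$.

{\bf Step 1} (exploration).
For $0\le i\le I+1$ we construct a set $Y_i$ and, for each $x\in Y_i$, a
covered set $A_i(x)\ni x$ of size at least $2^iM/8$. Let $Y_0$ be the
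union of those sets $\cl{v}$, formed using $\cP_0$ alone, that have size
at least $M/2$. Let $A_0(x)$ be one such set containing $x$.

In round $i\le I$, every vertex $u$ is {\it examined} exactly once. This
means that we reveal $2^im$ previously unrevealed pairs $(u,v)$, and put
$u\in\omega_i$ if at least one of them is an arc. In rounds $0,\ldots,i$
together, fewer than $2^{i+1}m\le2^iM/8$ pairs are needed for $u$.
Hence, for any given $x\in Y_i$, we are free to take all of the vertices
$v$ for round $i$ from $A_i(x)$.

Go through the vertices $x\in Y_i$ in some order. If $x$ has not yet
been examined in this round, then explore its component in
$G[\omega_i]$ (which is empty if $x\notin\omega_i$), examining vertices
as they are reached, and using pairs that end in $A_i(x)$. Earlier
explorations in this round found entire components and examined all of
their neighbors. Therefore each vertex of the present component is
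examined in the present exploration, and has an arc to $A_i(x)$. Since
$x\in A_i(x)$, the component is covered. At the end of the round,
examine the remaining vertices using any unrevealed pairs.

In this way, we find every component of $G[\omega_i]$ that meets $Y_i$.
Let $Y_{i+1}$ be the union of those of size at least $2^iM/4$, and let
$A_{i+1}(x)$ be the one containing $x$.

Let $W$ be the set of vertices that, for all $0\le i\le I$, lie in a
component of $G[\omega_i]$ of size at least $2^iM/4$. By induction,
$Y_0\cap W\subset Y_{I+1}$. Since $2^{I+1}M/8\ge n/8$, it suffices to
show that
\begin{equation}\label{E_YW}
\P(Y_0\cap W\ne\emptyset)\ge\Phi(M)/8.
\end{equation}

{\bf Step 2} (comparison).
Each examination uses a fixed number of unrevealed pairs. Hence the
events $\{u\notin\omega_i\}$ are independent of each other and of
$\cP_0$, with probabilities $e^{-8\cdot2^i}$. To prove \eqref{E_YW}, we
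may use any construction of sets $\omega_i$ with this law that is
independent of $\cP_0$.

Let $\Xi$ be a uniformly random subset of $V$, independent of $\tau$.
For all $u$ and $i$,
\[
\P(u\notin\omega_j\text{ for some }j\ge i)
\le2e^{-8\cdot2^i}\le\tfrac12e^{-6\cdot2^i}
=\P(u\notin\Xi,\ \tau_u>2^i).
\]
The events on both sides decrease with $i$. We can thus couple the sets
$\omega_i$ with $(\tau,\Xi)$, independently at each vertex, so that
\[
\omega_i\supset\Xi\cup\{u:\tau_u\le2^i\}\quad\text{for all }0\le i\le I.
\]
In this coupling, every escaping core $S\subset\Xi$ is contained in $W$.
Now condition on $\tau$, and apply Lemma~\ref{L_cores} to $\cP_0$ and
the family of escaping cores. Taking expectations, we obtain
\eqref{E_YW}.
\end{proof}

\section{Proof of Theorem~\ref{T_trans}}\label{S_trans}

In this section $G$ is vertex-transitive of degree $D$, and $o$ is a
fixed vertex. We may assume that $n$ is large. Since
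$a_k\le\min\{n(eD)^k,(en/k)^k\}$, we have that
\begin{equation}\label{E_mu}
1\le\mu\le\min\{e^2D,en/\log n\}.
\end{equation}

First, we show that if cores are rare then there are few connected sets.

\begin{lemma}\label{L_mu}
If the cores containing $o$ have total weight at most $n^{-1/10}$, then
$\mu<2000M/(\eta\log n)$.
\end{lemma}

\begin{proof}
There are no hubs, as these have weight $1$. Put
$\kappa=10M/(\eta\log n)$. If $|S|=j+1$, then
\[
\frac1{w(S)}\le\kappa^j\frac{((\log n)/10)^j}{j!}\le\kappa^jn^{1/10}.
\]
Hence each vertex lies in at most $\kappa^j$ cores of size $j+1$ and, by
\eqref{E_sparse}, in at most $\kappa^jn^{1/10}$ thin sets of this size.

Let $S$ be a connected set of size $k$, with a rooted spanning tree. If
$S$ is thick, let $x$ be a deepest vertex whose subtree is thick.
Starting from $\{x\}$, add the subtrees of the children of $x$ one at a
time, until the set is thick. It is then the union of two thin sets, and
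so is a core. Remove its vertices other than $x$, and repeat until a
thin set $S_0$ remains. Thus $S$ can be built from $S_0$ by attaching
cores, each of which shares one vertex with the current set.

To count these constructions, list the vertices of $S_0$ in order. Go
through the list, attaching at each vertex the cores that belong there,
and appending their new vertices to the list. There are at most $4^k$
choices for the numbers of cores attached at the $k$ positions, and at
most $2^k$ for the sequence of sizes of $S_0$ and the cores. Given
these, there are at most $n^{11/10}\kappa^{k-1}$ choices for the sets.
Since $1/\kappa\le n$, we find for $k\ge\log n$ that
$a_k\le n^3(8\kappa)^k\le(8e^3\kappa)^k$. The lemma follows, as
$80e^3<2000$.
\end{proof}

Next, we find a small set along which a core can escape.

\begin{lemma}\label{L_spine}
There are connected sets $\{o\}=P_1\subset P_2\subset\cdots$ such that
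$|P_{j+1}\setminus P_j|\le3$ and $\vol(P_j)\ge\min\{n,jD\}/2$ for all
$j$.
\end{lemma}

\begin{proof}
If $\vol(P_j)\ge n/2$, put $P_{j+1}=P_j$. Otherwise, it suffices to find
a vertex within distance $3$ of $P_j$ with at least $D/2$ neighbors
outside $N[P_j]$, and to add a shortest path to it. Any vertex at
distance exactly $3$ will do. If there is none, then all vertices are
within distance $2$, and a suitable one exists by averaging, since $G$
is regular and more than half of its vertices lie outside $N[P_j]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T_trans}]
For the lower bound, let $h=\lceil\log n\rceil$ and $p=1/(100\mu h)$.
Then $1/p\le n^2\le e^{2h}$, by \eqref{E_mu}. By Lemma~\ref{L_AL} and
\eqref{E_cayley},
\[
\P(G\text{ is solved})\le\frac1p\sum_{k=h}^{2h}(\mu kp)^k
\le\sum_{k\ge h}(e^2/50)^k<1/2.
\]
Hence $p_c\ge p$. The term $(\log n)/n$ is supplied by
Theorem~\ref{T_M}.

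For the upper bound, put $M=\lfloor\eta\mu(\log n)/2000\rfloor$. By
\eqref{E_mu}, we have $1\le M<n$ and $M/D\le(\log n)/10$. By
Theorem~\ref{T_M} and Lemma~\ref{L_Psi}, it suffices to show that
$\Psi(M)\ge1/2$.

By Lemma~\ref{L_mu}, the cores through any given vertex have weight
greater than $n^{-1/10}$. By \eqref{E_sparse}, those larger than
$\log_2n$ contribute at most $1/n$ to this. Hence, for any set of at
least $\sqrt n$ vertices, the cores that meet it have weight at least
\begin{equation}\label{E_weight}
\sqrt n\,(n^{-1/10}-n^{-1})/\log_2n\ge1.
\end{equation}

Let $Q_t=P_{\lceil tM/D\rceil}$, with $P_j$ as in Lemma~\ref{L_spine}.
Then $|Q_t|\le1+3tM/D$, and $\vol(Q_t)\ge tM/2$ for $t<n/M$. Let $B$ be
the event that, for all integers $1\le t\le\log n$, we have
$\sigma_v\le t$ for all $v\in Q_t$. Then
\[
\P(B)\ge\prod_{t\ge1}(1-e^{-3t})^{1+3tM/D}\ge e^{-1-M/D}\ge n^{-1/10}/e.
\]
With probability at least $1-n^{-2}$, all $\sigma_v\le\log n$. If this
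holds and $B$ occurs, then every core containing $o$ nearly escapes.

The event $B$ depends on a set $Q\ni o$ of at most $\log^2n$ vertices.
The image of $Q$ under a uniformly random automorphism meets a given set
$U$ in $|Q||U|/n$ vertices on average. We can therefore greedily select
at least $n/\log^4n$ disjoint images of $Q$. The corresponding images of
$B$ are independent, so with high probability at least $\sqrt n$ of them
occur. By \eqref{E_weight}, it follows that $\Psi(M)=1-o(1)$.
\end{proof}

\appendix

\section{Splitting}\label{A_split}

\begin{proof}[Proof of Lemma~\ref{L_split}]
Start with all $X_j$ equal to $X$. For one element $e\in\Omega$ at a
time, replace the common indicator of the events $\{e\in X_j\}$ with
independent copies of it. It suffices to show that such a step does not
decrease the probability of the event on the right hand side.

Condition on the indicators of all other elements. If the event holds
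without $e$, then nothing changes. Otherwise, since $e$ belongs to at
most one set in each tuple, there is a set $J'\subset J$ such that the
event holds exactly when $e\in X_j$ for some $j\in J'$. If $J'$ is
empty, the conditional probability remains $0$. If not, it changes from
$q=\P(e\in X)$ to $1-(1-q)^{|J'|}\ge q$.
\end{proof}

\section{Trees on which the rules differ}\label{A_trees}

In this section, we prove the last statement of Theorem~\ref{T_main}.

Let $L_a$ and $L_b$ be stars with centers $a$ and $b$ and $m$ leaves
each. Let $F$ consist of $\lceil\log m\rceil$ complete binary trees of
depth $h=\lceil30\log m\rceil$, with every edge subdivided once. Form
the tree $G$ by joining $a$ to $b$ and to the roots of $F$. For large
$m$, it has at most $m^{22}$ vertices.

Fix $\theta>1$, put $p=\theta/m$, and let $\rho\in(0,1)$ satisfy
$1-\rho=e^{-\theta\rho}$. With high probability \cite{ER60}, the graphs
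$\cP[L_a]$ and $\cP[L_b]$ have largest components $K_a$ and $K_b$ of
size $(\rho+o(1))m$, and their other components have size $O(\log m)$.
Write $x\sim A$ if $x$ has a $\cP$-neighbor in $A$. The four events
\[
a\in K_a,\qquad b\in K_b,\qquad b\sim K_a,\qquad a\sim K_b
\]
are asymptotically independent, each with probability $\rho+o(1)$.

{\bf The basic rule}.
Let $\theta>2\log2$, so that $\rho>1/2$. With high probability, there is
a people edge between $K_a$ and $K_b$. Then some cluster contains
$\{a,b\}\cup K_a\cup K_b$, provided that $a\in K_a$ and $b\in K_b$, or
$a\in K_a$ and $b\sim K_a$, or $b\in K_b$ and $a\sim K_b$. The
probability of this tends to $\rho^2+2\rho^2(1-\rho)>1/2$.

Vertices $x\in F$ satisfy $x\sim K_a\cup K_b$ independently, with
probability $1-(1-\rho)^2+o(1)\ge3/4$. In each tree of $F$, the growth
of the cluster from the root therefore dominates a branching process
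with mean $2(3/4)^2=9/8$. Since $(9/8)^h\ge m^{3.5}$, each tree
independently contributes at least $m^3$ vertices with probability
bounded away from $0$. With high probability some tree does so. The
pairs between these vertices and those not yet in the cluster are
unrevealed. Hence, with high probability, every remaining vertex has a
people edge to the cluster, and $G$ is solved. We conclude that
\begin{equation}\label{E_basic}
mp_c(G)\le2\log2+o(1)<1.39.
\end{equation}

{\bf The AE rule}.
Let $\rho=0.54$, so that $\theta>1.438$. Let $A$ and $B$ be the
components of $a$ and $b$ in $\cP[L_a]$ and $\cP[L_b]$. The event that
$b\not\sim A$ and $a\not\sim B$ has probability
$(1-\rho^2)^2+o(1)>0.501$. We show that, on this event, there is with
high probability an AE-stable partition with more than one part.

Let $A'$ be the set of vertices of $F$ that can be reached from $a$
along vertices $x\in F$ with $x\sim A$. Let $Z$ be the set of vertices
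of $F\setminus A'$ adjacent to $A'\cup\{a\}$, so that no $z\in Z$ has
$z\sim A$. Let $A''$ be the union of the components of $\cP[L_a]$, other
than $A$, that have a people edge to $A'$.

If $a\notin K_a$, then with high probability $A'$ and $A''$ are empty.
If $a\in K_a$, then $A'$ is given by $\lceil\log m\rceil$ branching
processes with mean $2\rho^2+o(1)<1$, and each vertex of $A'$ has $O(1)$
people edges to $L_a\setminus A$ on average. In either case, with high
probability $A'$, $A''$ and $Z$ have size at most $\log^4m$, and there
is no people edge between $A'\cup A''$ and $Z\cup\{b\}$.

The degrees in $F$ are at most $3$. By \eqref{E_cayley}, for fixed $k$,
a given vertex lies in a solved subset of $F$ of size $k$ with
probability $O(m^{1-k})$. Hence, with high probability, $F$ has no
solved subset with size in $[30,60]$, and so none larger, by
Lemma~\ref{L_AL}. Since $Z$ is independent of $\cP[F]$, it also follows
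that with high probability no vertex of $Z$ lies in a solved subset of
$F$ with more than one vertex.

Now partition $V$ into $A^*=A\cup A'\cup A''$, the set $B$, the
remaining leaves of the two stars as singletons, and the final clusters
of the basic process on $F\setminus A'$. The only puzzle edge between
$A^*$ and $B$ is $ab$, and we have $a\not\sim B$ and $b\not\sim A^*$.
Any other part adjacent to $A^*$ or $B$ is a single leaf or a single
vertex of $Z$, and has no people edge to that set. No two parts inside
$F\setminus A'$ are linked. The partition is thus AE-stable, and so
$m\pae(G)\ge1.438$ for large $m$. Together with \eqref{E_basic}, this
gives $\pae(G)\ge1.03\,p_c(G)$.\qed

\end{document}
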